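# A short proof of the Pereira–Eldering–Rasmussen–Veneziani synchronisation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorem of Pereira, Eldering, Rasmussen and Veneziani states that a directed network with strong nonlinear diffusive coupling synchronises locally, uniformly and persistently. We derive it from one differential inequality, using only the Jordan form, Taylor's formula and the existence theorem for ODEs. The same argument covers diagonalisable and non-diagonalisable matrices, and identical and perturbed nodes. The printed theorem needs some corrections, chiefly for Jordan blocks, and we show by counterexamples that each correction we make is necessary.

## 1. The theorem and its known proofs

Consider $n\ge2$ nodes $x_i\in\mathbb R^m$ governed by

$$
\dot x_i=f(t,x_i)+g_i(t,x_i)+\alpha\sum_{j=1}^nW_{ij}\,h(x_j-x_i).\tag{1}
$$

The weights $W_{ij}$ are arbitrary real numbers, and the $g_i$ are continuous perturbations. Let $\mathbf 1=(1,\dots,1)^T$. The Laplacian $L=\operatorname{diag}(W\mathbf 1)-W$ satisfies $L\mathbf 1=0$. Its eigenvalues, with multiplicity, are $\lambda_1=0,\lambda_2,\dots,\lambda_n$.

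**A1.** There is an open set $U\subset\mathbb R^m$ with $C^1$ boundary and inward unit normal $q_x$ such that $f$ is continuous on $\mathbb R\times\overline U$. For some $\varepsilon,M>0$ and all $t$,

$$
\langle q_x,f(t,x)\rangle\ge\varepsilon\quad(x\in\partial U),\qquad \|D_2f(t,x)\|\le M\quad(x\in U).
$$

Moreover, uniformly in $t\in\mathbb R$ and $x,y\in U$,

$$
f(t,y)=f(t,x)+D_2f(t,x)(y-x)+o(|y-x|).\tag{2}
$$

**A2.** The function $h$ is $C^1$ and $h(0)=0$. The matrix $\Gamma=Dh(0)$ has eigenvalues $\beta_1,\dots,\beta_m$.

**A3.** $\gamma:=\min_{i\ge2,\;j}\operatorname{Re}(\lambda_i\beta_j)>0$.

Our A1 is implied by Assumption A1′ of [1], under which the proofs there are carried out. That assumption spells out the uniformity intended in their A1 and allows $U$ to be unbounded.

Write $X=(x_1|\cdots|x_n)\in\mathbb R^{m\times n}$ and $d(X)=\max_{i,j}|x_i-x_j|$.

**Definition.** The network *synchronises with rate $\mu>0$ and constant $C$* if there are $\delta,\varepsilon_g>0$ with the following property. Suppose $|g_i|\le\varepsilon_0\le\varepsilon_g$ on $\mathbb R\times U$ for all $i$. Then, for every $t_0$, every maximal solution with $X(t_0)\in U^n$ and $d(X(t_0))\le\delta$ exists and stays in $U^n$ for all $t\ge t_0$, and

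$$
d(X(t))\le Ce^{-\mu(t-t_0)}d(X(t_0))+\frac{C\varepsilon_0}{\mu}.\tag{3}
$$

The main theorem of [1] (Theorem 1 there) is the case $g_i=0$ of the following statement. The persistence theorem (Theorem 2 there) allows $g_i\neq0$.

> Under A1–A3 there is $\rho=\rho(f,\Gamma)$ such that, for all $\alpha>\rho/\gamma$, the network synchronises with rate $\alpha\gamma-\rho$ and a constant $C=C(L,\Gamma)$.

In [1] the estimate is printed for each pair $i,j$ separately. It has to be read with the maximum over pairs, as in (3); see Example 1.

**Previous proofs.** The proof in [1] splits the state into synchronous and transverse parts. It bounds the transverse evolution operator by a diagonal dominance criterion. It treats Jordan blocks by constructing diagonalisable approximations and applying the roughness theorem for exponential dichotomies. It returns to the nonlinear system through a tubular neighbourhood, variation of constants and a variant of Gronwall's lemma. This takes seven auxiliary results and two quoted theorems.

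I know of no other proof in this generality. Maia, Macau and Pereira [2] import the estimates of [1]. Eroglu, Lamb and Pereira [3] present the case of an undirected network with a positive definite coupling matrix. For linear coupling on directed networks, Lu and Chen [4] reduce local stability to one variational equation per Laplacian eigenvalue and give a quadratic criterion for these equations. Direct Lyapunov and contraction criteria, under other hypotheses on the coupling, are due to Wu and Chua [5], Pham and Slotine [6], and Jafarpour, Cisneros-Velarde and Bullo [7].

## 2. The result

Call an eigenvalue *defective* if it has a Jordan block of size at least two. Call $(L,\Gamma)$ *regular* if no pair $(\lambda_i,\beta_j)$ attaining the minimum in A3 contains a defective eigenvalue. This holds, for instance, when $L$ and $\Gamma$ are diagonalisable over $\mathbb C$.

**Theorem.** *Assume A1–A3. Let $0<\theta<1$; if $(L,\Gamma)$ is regular, $\theta=1$ is also allowed. There are constants $K,C$, depending only on $L,\Gamma,\theta$, such that the network synchronises with rate $\mu$ and constant $C$ whenever*

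$$
0<\mu<\theta\alpha\gamma-KM .
$$

*If $\Gamma$ is diagonalisable, $K$ depends only on $\Gamma$: it is the condition number of a diagonalising matrix. If $L$ has real spectrum, $K$ depends only on $\Gamma$ and $\theta$.*

This gives the statement of [1] as follows.

- **Regular pairs.** Take $\theta=1$ and any $\rho>KM$. For all $\alpha>\rho/\gamma$ we get the rate $\alpha\gamma-\rho$ with $C=C(L,\Gamma)$. For every non-regular pair this conclusion is false (Example 2).
- **Diagonalisable $\Gamma$, arbitrary $L$.** Take any $\rho>KM$, so that $\rho=\rho(f,\Gamma)$. For all $\alpha>\rho/\gamma$ we again get the rate $\alpha\gamma-\rho$, by choosing $\theta$ with $(1-\theta)\alpha\gamma<\rho-KM$. For non-regular pairs $C$ then depends on $\alpha$, as it must.
- **Arbitrary $\Gamma$ and $L$.** Take any $\theta<1$ and $\rho>KM/\theta$. For all $\alpha>\rho/\gamma$ we get the rate $\theta(\alpha\gamma-\rho)$, with $C$ independent of $\alpha$. In general the factor $\theta$ cannot be removed, whatever $C$ is (Example 3a).

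In all three cases $\rho$ is independent of the network, unless $\Gamma$ is non-diagonalisable and $L$ has non-real eigenvalues. In that situation independence is false in general (Example 3b).

**What is new.** The main contribution is the short proof. It rests on three choices.

1. We linearise $f$ at the node $x_1$ and multiply by a matrix that annihilates synchronous states. No splitting or synchronous reference motion is needed.
2. We rescale the Jordan bases of $L$ and $\Gamma$ separately. This replaces diagonal dominance, approximation and roughness. It also keeps the conditioning of $L$ out of $\rho$.
3. We apply the inflow condition to each node. This replaces the tubular neighbourhood.

The ingredients are classical. Rescaled Jordan bases are the textbook tool for sinks [8]. Product-weighted Lyapunov functions that vanish on synchronous states appear in [5, 7], and the first node serves as a reference in, for example, [9]. I have not seen the corrections to [1] stated before, although polynomial transients caused by Jordan blocks of $L$ are well known [10].

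## 3. Proof of the theorem

For complex matrices, $\langle Y,Z\rangle=\operatorname{tr}(Y^*Z)$, $|Y|$ is the Frobenius norm, and $\|Y\|$ is the operator norm. Thus $|AYB|\le\|A\|\,|Y|\,\|B\|$.

### Step 1. Coordinates

Rescaling a Jordan basis replaces the ones above the diagonal by any prescribed positive number. So for any $s,r>0$ there are complex matrices $Q$ and $P$ with

$$
Q\Gamma Q^{-1}=B,\qquad L^TP=PT,
$$

where $B$ and $T$ are block diagonal, with blocks $\beta I+sN$ and $\lambda I+rN'$ respectively. Here $N,N'$ are shift matrices, which vanish for blocks of size one and otherwise have norm one. The matrix $Q$ depends only on $\Gamma$ and $s$. The $n-1$ columns of $P$ are the Jordan basis vectors of $L^T$ for $\lambda_2,\dots,\lambda_n$.

We claim that $s$ and $r$ can be chosen so that

$$
\operatorname{Re}\langle Z,BZT\rangle\ge\theta\gamma|Z|^2\qquad\text{for all }Z\in\mathbb C^{m\times(n-1)}.\tag{4}
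$$

Partition $Z$ according to the blocks of $B$ and $T$. The map $Z\mapsto BZT$ acts on each block $Y$ separately, and

$$
\operatorname{Re}\langle Y,(\beta I+sN)Y(\lambda I+rN')\rangle
\ge\Big(\operatorname{Re}(\lambda\beta)-s|\lambda|\,\|N\|-r(|\beta|+s)\|N'\|\Big)|Y|^2 .
$$

If $N=0$ and $N'=0$, the bracket is at least $\gamma$. Otherwise the margin $\operatorname{Re}(\lambda\beta)-\theta\gamma$ is positive, by the hypothesis on $\theta$. Take

$$
s=\min\left\{\frac{\operatorname{Re}(\lambda_i\beta_j)-\theta\gamma}{2|\lambda_i|}:\ i\ge2,\ \beta_j\text{ defective}\right\},
$$

or $s=1$ if $\Gamma$ is diagonalisable, and then take $r$ small. Each subtracted term is then at most half the margin, which proves (4).

Put $K=\|Q\|\,\|Q^{-1}\|$. If $\Gamma$ is diagonalisable, this depends only on $\Gamma$. If it is not, but the $\lambda_i$ are real, then

$$
2s=\min_{\beta_j\text{ defective}}|\operatorname{Re}\beta_j|-\theta\min_j|\operatorname{Re}\beta_j|,
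$$

so $K$ depends only on $\Gamma$ and $\theta$.

Since $\lambda_2,\dots,\lambda_n\ne0$, the columns of $P$ span the range of $L^T$, which is $\{p:\mathbf 1^Tp=0\}$. Hence $XP=0$ exactly when $x_1=\dots=x_n$. The seminorms $|QXP|$ and $d(X)$ therefore have the same kernel, and so are equivalent. After multiplying $P$ by a positive scalar, there is $C=C(L,\Gamma,\theta)$ with

$$
d(X)\le|QXP|\le\tfrac12C\,d(X)\qquad\text{for all }X\in\mathbb R^{m\times n}.\tag{5}
$$

### Step 2. The differential inequality

Let $X(t)\in U^n$ solve (1). Put

$$
A=D_2f(t,x_1),\qquad b=f(t,x_1)-Ax_1,\qquad G=\big(g_1(t,x_1)|\cdots|g_n(t,x_n)\big).
$$

By (2) and A2, we have $f(t,x_i)=b+Ax_i+o(d(X))$ and $h(x_j-x_i)=\Gamma(x_j-x_i)+o(d(X))$. So (1) reads

$$
\dot X=b\mathbf 1^T+AX-\alpha\Gamma XL^T+G+o(d(X)).
$$

For fixed $\alpha$, the remainder is uniform in $t$ and $X\in U^n$, and it does not involve the $g_i$.

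Set $Z=QXP$. Since $\mathbf 1^TP=0$,

$$
\dot Z=(QAQ^{-1})Z-\alpha BZT+QGP+o(|Z|).
$$

The Jacobian acts on the left and $P$ on the right, so $P$ does not enter the bound $\|QAQ^{-1}\|\le KM$. Also $|QGP|\le C\varepsilon_0$ by (5), because $d(G)\le2\varepsilon_0$.

Now use (4), and absorb the remainder in the strict inequality $\mu<\theta\alpha\gamma-KM$. This gives an $\eta>0$ such that

$$
\tfrac12\tfrac{d}{dt}|Z|^2=\operatorname{Re}\langle Z,\dot Z\rangle\le-\mu|Z|^2+C\varepsilon_0|Z|
\qquad\text{whenever }X\in U^n,\ |Z|\le\eta.\tag{6}
$$

Since $h$ is continuous and $h(0)=0$, we may shrink $\eta$ so that $|Z|\le\eta$ also implies

$$
\Big|\alpha\sum_jW_{ij}h(x_j-x_i)\Big|\le\frac\varepsilon3\qquad\text{for all }i.\tag{7}
$$

### Step 3. The solution stays where the inequality holds

Take $\delta=\eta/(2C)$ and $\varepsilon_g=\min\{\varepsilon/3,\ \mu\eta/(2C)\}$. For a solution as in the Definition, $|Z(t_0)|\le\eta/4$. Let $[t_0,\tau)$ be the largest interval on which the solution exists, $X\in U^n$ and $|Z|<\eta$.

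By (6), the function $e^{\mu(t-t_0)}(|Z|-C\varepsilon_0/\mu)$ has nonpositive derivative wherever it is positive. Hence, on $[t_0,\tau)$,

$$
|Z(t)|\le e^{-\mu(t-t_0)}|Z(t_0)|+\frac{C\varepsilon_0}{\mu}\le\frac{3\eta}4 .\tag{8}
$$

By (5), this implies (3). It remains to show that $\tau=\infty$.

Suppose $\tau<\infty$, and let $\ell(t)$ be the length of the path $x_i|_{[t_0,t]}$. This path lies in $U$, so $|f(t,x_i(t))-f(t,x_i(t_0))|\le M\ell(t)$. Thus $\dot\ell\le M\ell+|f(t,x_i(t_0))|+\varepsilon$, and $\ell$ is bounded on $[t_0,\tau)$. The solution therefore extends to time $\tau$.

By (8), $|Z(\tau)|<\eta$. Maximality of $\tau$ then forces $x_i(\tau)\in\partial U$ for some $i$. This node arrives from inside $U$, so $\langle q_{x_i(\tau)},\dot x_i(\tau)\rangle\le0$. But (1), A1 and (7) give

$$
\langle q_{x_i(\tau)},\dot x_i(\tau)\rangle\ge\varepsilon-\frac\varepsilon3-\frac\varepsilon3>0,
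$$

a contradiction. ∎

## 4. The average synchronisation error

The same inequality gives the remaining main result of [1], its Corollary 3, for arbitrary $\Gamma$.

**Corollary.** *Assume A1–A3 with $L$ symmetric. There are $\rho=\rho(f,\Gamma)$ and $K=K(\Gamma)$ such that, for $\alpha>\rho/\gamma$ and solutions as in the Definition,*

$$
\limsup_{t\to\infty}\frac1{n(n-1)}\sum_{i,j}|x_i(t)-x_j(t)|\le\frac{4K\varepsilon_0}{\alpha\gamma-\rho}.
$$

*Proof.* Take $\theta=\frac12$, $\rho=3KM$ and $\mu=(\alpha\gamma-\rho)/2$. Choose $P=cP_0$, where $c>0$ and $P_0$ has real orthonormal columns. In (6) we may replace $C\varepsilon_0$ by the bound $c\|Q\|\sqrt n\,\varepsilon_0$ for $|QGP|$. Integrating as in Step 3 gives $\limsup|XP_0|\le K\sqrt n\,\varepsilon_0/\mu$.

Since $\sum_{i,j}|x_i-x_j|^2=2n|XP_0|^2$, Cauchy–Schwarz bounds the average distance by $\sqrt{2/(n-1)}\,|XP_0|$. Finally, $2n/(n-1)\le4$. ∎

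## 5. The corrections are necessary

Nothing in this section is used above. Throughout, $g_i=0$ and $h(x)=\Gamma x$. In Examples 1–3, $f$ is linear and $U$ is the unit ball. By scaling, (3) then holds for small initial data only if it holds for all initial data.

**Example 1: the maximum over pairs.** Take $m=1$, $f(x)=-x$, $\Gamma=1$ and the undirected path $1-2-3$ with unit weights. Start at $(0,0,\delta)$. Initially $x_1=x_2$, but $\dot x_2-\dot x_1=\alpha\delta\ne0$. So $|x_1(t)-x_2(t)|$ is not bounded by any multiple of its initial value.

**Example 2: regularity.** Let $(L,\Gamma)$ be any non-regular pair satisfying A3, and let $f(x)=-x$. In the coordinates of Step 1, with $\theta=\frac12$, we have $\dot Z=-Z-\alpha\mathcal SZ$, where $\mathcal SZ=BZT$.

Suppose the rate $\alpha\gamma-\rho$ held for all large $\alpha$, with $\rho$ and $C$ fixed. The matrices $QXP$ with $X$ real span $\mathbb C^{m\times(n-1)}$, so

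$$
\|e^{-\alpha t\mathcal S}\|\le C'e^{(1+\rho-\alpha\gamma)t}\qquad(t\ge0),
$$

with $C'$ independent of $\alpha$. Put $t=u/\alpha$ and let $\alpha\to\infty$. Then $e^{\gamma u}\|e^{-u\mathcal S}\|\le C'$ for all $u\ge0$.

By non-regularity, there is a block on which $\mathcal S$ equals $\lambda\beta$ plus a nonzero nilpotent map, with $\operatorname{Re}(\lambda\beta)=\gamma$. Hence $e^{\gamma u}\|e^{-u\mathcal S}\|$ is unbounded, a contradiction.

This dependence on $\alpha$ is visible in [1]: the proof of Lemma 9 there sets $\bar\rho=\rho+\alpha K\epsilon$, and its prefactor depends on $\epsilon$.

**Example 3: a Jordan block in $\Gamma$.** Let $f(x)=Ax$, with

$$
A=\begin{pmatrix}-1&0\\-1&-1\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
$$

Since $\langle x,Ax\rangle\le-|x|^2/2$, A1 holds. Suppose $Lv=\lambda v$ with $v\neq0$ and $\lambda\ne0$, and put $w=\alpha\lambda$. The matrix $A-w\Gamma$ has an eigenvector $u$ with eigenvalue

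$$
z=-1-w+\sqrt w .
$$

Then $x_i=e^{zt}v_iu$ is a non-synchronous complex solution. Taking real and imaginary parts shows that any synchronisation rate satisfies $\mu\le-\operatorname{Re}z$.

**(a)** Take two nodes with $W_{12}=W_{21}=\frac12$. Then $\lambda_2=\gamma=1$, so $\mu\le\alpha+1-\sqrt\alpha$. For every fixed $\rho$, the rate $\alpha\gamma-\rho$ fails for large $\alpha$, whatever $C$ is.

**(b)** Take the directed $n$-cycle with unit weights, and $\lambda=1-e^{2\pi\mathrm i/n}$. Then $\gamma=\operatorname{Re}\lambda$. Fix any $a>0$ and let $\alpha=a/\gamma$. We have $\operatorname{Re}w=a$ and $|w|=a/\sin(\pi/n)$, so

$$
\operatorname{Re}z\ge-1-a+\sqrt{\frac{a}{2\sin(\pi/n)}}>0
$$

for large $n$. Thus no threshold of the form $\rho(f,\Gamma)/\gamma$ guarantees even stability on all networks.

**Example 4: uniformity in (2).** A bounded Jacobian alone does not give a network-independent $\rho$ in the rate $\alpha\gamma-\rho$.

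Let $m=1$, $\Gamma=\alpha=1$ and $U=(-4,4)$. Choose a smooth $\psi$ supported in $[\frac12,\frac32]$ with $\psi(1)=1$. Choose a smooth $a:\mathbb R\to(0,2]$ with $a(t)=e^{-t}$ for $t\ge0$. Then

$$
f(t,x)=-x+a(t)\,\psi\big(x/a(t)\big)
$$

satisfies all of A1 except the uniformity in (2).

Let $v=(0,1,-1)^T$ and $w=(0,1,0)^T$. For $k>0$, define a Laplacian, with signed weights, by

$$
L\mathbf 1=0,\qquad Lv=w,\qquad Lw=3kw-2k^2v .
$$

Its eigenvalues are $0,k,2k$, so $\gamma=k$. For every $k$, the functions $x_i(t)=e^{-t}v_i$ solve (1) for $t\ge0$. This solution comes arbitrarily close to synchrony but decays only at rate $1$. So the rate $\alpha\gamma-\rho$ fails once $k>\rho+1$.

If $\rho$ may depend on $L$ and $U$ is convex, then (2) can be dropped. Indeed, $F=(f(t,x_1)|\cdots|f(t,x_n))$ satisfies $d(F)\le Md(X)$, so $|QFP|\le\frac12CM|Z|$ by (5). Step 2 then works without expanding $f$, with $K$ replaced by $C/2$.

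## References

[1] T. Pereira, J. Eldering, M. Rasmussen and A. Veneziani, *Towards a general theory for coupling functions allowing persistent synchronisation*, arXiv:1304.7679. Published as *Towards a theory for diffusive coupling functions allowing persistent synchronization*, Nonlinearity 27 (2014), 501–525. Statements and numbering here refer to the arXiv version.

[2] D. M. N. Maia, E. E. N. Macau and T. Pereira, *Persistence of network synchronization under nonidentical coupling functions*, SIAM J. Appl. Dyn. Syst. 15 (2016), 1563–1580.

[3] D. Eroglu, J. Lamb and T. Pereira, *Synchronization of chaos*, arXiv:1703.08296, §5.2.

[4] W. Lu and T. Chen, *New approach to synchronization analysis of linearly coupled ordinary differential systems*, Physica D 213 (2006), 214–230. See also the account in T. Chen, arXiv:1609.06006.

[5] C. W. Wu and L. O. Chua, *Synchronization in an array of linearly coupled dynamical systems*, IEEE Trans. Circuits Syst. I 42 (1995), 430–447.

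[6] Q.-C. Pham and J.-J. Slotine, *Stable concurrent synchronization in dynamic system networks*, Neural Networks 20 (2007), 62–77.

[7] S. Jafarpour, P. Cisneros-Velarde and F. Bullo, *Weak and semi-contraction for network systems and diffusively-coupled oscillators*, arXiv:2005.09774.

[8] M. W. Hirsch and S. Smale, *Differential Equations, Dynamical Systems, and Linear Algebra*, Academic Press, 1974, Chapters 7 and 9.

[9] V. Andrieu, B. Jayawardhana and S. Tarbouriech, *Some results on exponential synchronization of nonlinear systems*, arXiv:1605.09679.

[10] L. Dieci, C. Elia and A. Pugliese, *On the optimal Laplacian Jordan structure for synchronizability*, arXiv:2608.07286.
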